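# The Nearly ±J Spin Glass: One Valley Dominates the Ground States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ising spin glass with integer couplings in any dimension $d\ge2$, including distributions arbitrarily close to $\pm J$. We prove that two independently sampled ground states lie, locally, in the same valley: with high probability, uniformly in the system size, any finite region of one is obtained from the other by a zero-energy flip of finite range. The overlap on the backbone therefore has a trivial distribution. No assumption is made on the number of valleys. We also obtain a crossover bound in size and temperature, which decays as $L^{-1/2}$ at $T=0$.

## I. INTRODUCTION

Palassini and Young [1] simulated the three-dimensional $\pm J$ spin glass at low temperature for sizes $L\le10$. They found that the tail of the overlap distribution $P(q)$ decays at $T=0$ as $L^{-\lambda}$, with $\lambda=0.9\pm0.1$, and that this behavior ends at a crossover length $L_c(T)$. They left the thermodynamic limit open, and expected similar behavior for other discrete distributions. This paper proves, in that limit, the single-valley dominance used to explain their $T=0$ data.

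The explanation is due to Krzakala and Martin [2] (KM). They group ground states into valleys, whose members differ by finite zero-energy droplets. If two valleys are separated by a wall of area $L^{d_s}$, their entropies should differ by about $L^{d_s/2}$. One valley then carries nearly all the weight, and $\lambda=d_s/2$. This argument assumes a central limit theorem for the entropies, and that the number of valleys is bounded or grows slowly. The mechanism has since been examined in a generalized random energy model [3] and in the Migdal–Kadanoff approximation [4].

On the cubic lattice the numerical evidence conflicts. Fits gave $\lambda=0.72\pm0.12$ [5] and $1.25\pm0.05$ [6], while Hed et al. [7] concluded that the inter-valley weight does not vanish. Extensive degeneracy is known rigorously [8]. However, rigorous work on the multiplicity of ground states, including the most recent [9–11], mainly treats continuous distributions, for which a finite sample has one ground state pair. We know of no earlier proof of the KM mechanism for a short-range model.

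Here we give one, without either of KM's assumptions. It has two limitations. It needs an arbitrarily small density of couplings other than $\pm1$, so the pure $\pm J$ model is not covered. It also leaves open the width of $P(q)$ inside the dominant valley.

We take

$$
\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j \tag{1}
$$

on a periodic hypercubic lattice of $N=L^d$ sites. The couplings are independent integers with distribution $\nu$. We assume that, for some integer $K\ge1$,

$$
\nu(|J|>K)\le\epsilon_d,\qquad \nu(k)>0\ \text{ for all } |k|\le M\equiv(2d+1)K+2, \tag{2}
$$

where $\epsilon_d>0$ depends only on $d$ and is fixed below. A bond is *weak* if $|J|\le K$. Condition (2) includes:

- the $\pm J$ model in $d=3$ with any fraction $0<\epsilon\le\epsilon_3$ of its bonds redrawn uniformly from $\{-9,\dots,9\}$;
- every distribution whose support is all the integers;
- after rescaling, the symmetric binomial spin glass [12] with a large even number of layers.

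Let $\mu$ be the Gibbs measure at $T=1/\beta$. At $T=0$ it is uniform on the ground states. Let $S,S'$ be independent replicas drawn from $\mu$. We write $[\cdots]$ for the disorder average, $\Pr$ for probability over disorder and replicas, and $S_b=S_iS_j$ for a bond $b=(i,j)$. Distances are in the maximum norm unless stated otherwise.

A *move of range $R$* around a site is a change of spins within distance $R$ of it that leaves $\mathcal H$ unchanged.

**Theorem 1.** *Let $\Lambda$ be a finite set of sites and let $\eta>0$. There are $R$ and $T_0>0$ such that the following holds for all $L>4R$ and $0\le T\le T_0$. With probability at least $1-\eta$, some move of range $R$ around the origin makes $S$ equal to $S'$ on $\Lambda$, or equal to $-S'$ on $\Lambda$.*

The statement is uniform, so it holds for either order of the limits $T\to0$ and $L\to\infty$.

Define the backbone $\mathcal B_R(S)$ as the set of bonds $b$ for which no move of range $R$ around an end of $b$ changes $S_b$. Unlike the set of bonds frozen in all ground states [13], it can differ from valley to valley. The backbone overlap is

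$$
q_R=\frac1{|\mathcal B_R(S)|}\sum_{b\in\mathcal B_R(S)}S_bS'_b .
$$

**Corollary.** *At $T=0$, the distribution of $q_R$ tends to $\delta(q-1)$ as $R,L\to\infty$.*

*Proof.* Apply Theorem 1 with $\Lambda$ the two ends of a bond. The mean number of backbone bonds with $S_b\ne S'_b$ is then $o(N)$. A bond with $J=1$ whose adjacent couplings all vanish is satisfied in every ground state. Such bonds have positive density, so with probability tending to one $|\mathcal B_R|$ exceeds a fixed fraction of $N$. ∎

Theorem 1 will follow from a quantitative bound. Give site $i$ the *color* $S_iS_i'$, and call a bond a *wall bond* if its ends have different colors. Fix a cube $V$ of side $\ell$ containing a site $z$ and its neighbors. The *clusters* are the components of $V\setminus\{z\}$ connected by weak non-wall bonds. We call $z$ *removable* if:

1. all bonds at $z$ are weak;
2. $z$ has neighbors of its own color, and they all lie in one cluster $\mathcal C$;
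3. the cluster of every other neighbor is joined to $\mathcal C$ by a weak bond.

For example, where the couplings are weak, every site on a flat or staircase wall is removable.

A wall bond $(z,y)$ is *pinned at range $R$* if no move of $S$, of range $R$ around $z$, removes it from the wall without creating a new weak wall bond in $V$. Every wall bond in $\mathcal B_R(S)$ is pinned.

**Theorem 2.** *There is a constant $C=C(d,\nu,K,\ell)$ such that, for all $T\ge0$, $1\le R<L$ and neighbors $y$ of $z$,*

$$
\Pr\big(z\text{ is removable and }(z,y)\text{ is a wall bond pinned at range }R\big)\le C\big(R^{-1/2}+TR^d\big). \tag{3}
$$

The proof uses couplings that change the entropy of states without changing their relative energies. Such entropic couplings appear in Ref. [14]. A cube of side $R$ contains of order $R^d$ of them, while the rest of the system acts on it through only of order $R^{d-1}$ spins. This comparison of bulk and surface is in the spirit of Aizenman and Wehr [15]. We bring the entropic couplings to the wall by strengthening nearby bonds, as in the "super-satisfied" bond constructions of Refs. [9,10].

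*Thermal excitations.* Call $S$ *relaxed in $Q$* if it minimizes $\mathcal H$ given its spins outside $Q$. Conditionally on those spins, the free energy is at most the minimum energy, and the entropy is at most $|Q|\ln2$. The mean excess energy is therefore at most $T|Q|\ln 2$. Energies are integers, so

$$
\mu(S\text{ is not relaxed in }Q)\le T|Q|. \tag{4}
$$

*Entropic couplings.* Fix distinct neighbors $y,w$ of $z$ and a sign $\chi$. There is a *switch* at $z$ if

$$
J_{zy}=1,\qquad J_{zw}=\chi g\ \text{ with }g\in\{1,2\},
$$

and all other couplings at $z$ vanish. Minimizing over $S_z$ gives the switch the energy

$$
-|S_y+\chi gS_w|=-g-\chi S_yS_w, \tag{5}
$$

which depends on $g$ only through a constant.

Now sum over $S_z$ instead. The weight of the event $D=\{\chi S_yS_w=1\}$ relative to its complement is $\cosh2\beta$ for $g=1$. For $g=2$ it is $\cosh3\beta/\cosh\beta=2\cosh2\beta-1$. Changing $g$ from 1 to 2 thus multiplies the relative weight of $D$ by

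$$
t=2-1/\cosh2\beta,\qquad \tfrac32\le t\le2\quad\text{for }0\le T\le1. \tag{6}
$$

Let $Q$ be a cube of side $R$, with $2\ell\le R<L$. Place in it $n=\lfloor R/\ell\rfloor^d$ disjoint translates $V_a$ of $V$, with corresponding sites $z_a$ and events $D_a$. Let $A_a$ be the event that there is a switch at $z_a$ with $g=1$. Let $E_a$ be the set of $S$ such that *some* minimizer of $\mathcal H$, among configurations equal to $S$ outside $Q$, lies in $D_a$.

**Lemma 1.** *For $0\le T\le1$,*

$$
\frac1n\sum_a\big[\mathbf 1_{A_a}\,\mu(D_a)\,\mu(E_a^c)\big]\le C\big(R^{-1/2}+TR^d\big). \tag{7}
$$

*Proof.* Condition on which $z_a$ carry switches, and on all couplings except their values $g_a$. The $g_a$ are then independent, and each equals 2 with probability $p=\nu(2\chi)/(\nu(\chi)+\nu(2\chi))\in(0,1)$. Put $\xi_a=\mathbf 1(g_a=2)-p$ at a switch, and $\xi_a=0$ otherwise.

By (5), the sets $E_a$ do not depend on any of the $g$'s. They depend on $S$ only through the configuration $\alpha$ of the at most $2dR^{d-1}$ spins adjacent to $Q$. Hence

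$$
\sum_a\xi_a\,\mu(E_a)\le\max_\alpha\sum_a\xi_a\,\mathbf 1(\alpha\in E_a).
$$

For fixed $\alpha$, Hoeffding's lemma bounds the moment generating function of the last sum, at parameter $u>0$, by $e^{nu^2/8}$. The mean of the maximum is therefore at most $u^{-1}2dR^{d-1}\ln2+nu/8$. Optimizing over $u$ gives

$$
\sum_a[\xi_a\,\mu(E_a)]\le\sqrt{n\,dR^{d-1}\ln2}. \tag{8}
$$

For a lower bound, fix a switch $a$ and all couplings but $g_a$. Let $\mu_1,\mu_2$ be the Gibbs measures for $g_a=1,2$. Dropping the index $a$, we have from (6)

$$
\begin{aligned}
\mu_2(E)-\mu_1(E)&=\frac{(t-1)\{\mu_1(D)\mu_1(E^c)-\mu_1(D\cap E^c)\}}{1+(t-1)\mu_1(D)}\\
&\ge\tfrac13\mu_1(D)\mu_1(E^c)-TR^d .
\end{aligned}
$$

The last step uses (4), since a configuration in $D\cap E^c$ cannot be relaxed in $Q$.

The average of $\xi_a\mu(E_a)$ over $g_a$ is $p(1-p)\{\mu_2(E)-\mu_1(E)\}$. Averaging over the remaining couplings gives

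$$
[\xi_a\,\mu(E_a)]\ge\frac p3\big[\mathbf 1_{A_a}\,\mu(D_a)\,\mu(E_a^c)\big]-pTR^d .
$$

Together with (8) and $n\ge(R/2\ell)^d$, this proves (7). ∎

*Proof of Theorem 2.* We may assume $T\le1$ and $R\ge2\ell$, since otherwise (3) holds for large $C$.

Fix the set $W$ of weak bonds in $V$, their couplings, and the restrictions $s,s'$ of the replicas to $V$, such that $z$ is removable and $(z,y)$ is a wall bond. There are finitely many such choices, so it suffices to treat one. We will install a switch at $z$ while keeping a fixed fraction of the weight of both replicas.

Choose a neighbor $w\in\mathcal C$ of $z$ and set $\chi=s'_ys'_w$. For each neighbor $u\notin\mathcal C$, choose a weak bond $b(u)$ joining the cluster of $u$ to $\mathcal C$. Let $\mathcal N$ be the set of weak non-wall bonds of $V$ not incident to $z$.

Call a configuration $\sigma$ *locked* if $\sigma_b=s_b$ for all $b\in\mathcal N$. For any $\sigma$, define $\hat\sigma$ by replacing $\sigma_z$ with $s_zs_w\sigma_w$. If $\sigma$ is locked, $\sigma_is_i$ is constant on each cluster. For neighbors $u$ of $z$ this gives

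$$
\hat\sigma_z\sigma_u=\begin{cases}s_zs_u,&u\in\mathcal C,\\ s_zs_us_{b(u)}\sigma_{b(u)},&u\notin\mathcal C,\end{cases}
\qquad
\sigma_w\sigma_y=s_ws_ys_{b(y)}\sigma_{b(y)}. \tag{9}
$$

Define new couplings $J'$ in four steps:

1. Replace the couplings at $z$ by a switch with $g=1$.
2. For each neighbor $u\notin\mathcal C$, add $J_{zu}s_zs_us_{b(u)}$ to the coupling on $b(u)$.
3. Add $-\chi s_ws_ys_{b(y)}$ to the coupling on $b(y)$.
4. Add $(2dK+2)s_b$ to the coupling on each $b\in\mathcal N$.

Only bonds of $W$ change. The $b(u)$ are wall bonds and so are not in $\mathcal N$. It follows that $|J'|\le M$ on $W$.

Let $\mathcal H'_*(\sigma)$ be the new energy minimized over $\sigma_z$. With $u$ running over the neighbors of $z$,

$$
\begin{aligned}
\mathcal H'_*(\sigma)-\mathcal H(\hat\sigma)={}&\sum_{u\in\mathcal C}J_{zu}\hat\sigma_z\sigma_u+\sum_{u\notin\mathcal C}J_{zu}\big(\hat\sigma_z\sigma_u-s_zs_us_{b(u)}\sigma_{b(u)}\big)\\
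&-1-\chi\big(\sigma_w\sigma_y-s_ws_ys_{b(y)}\sigma_{b(y)}\big)-(2dK+2)\sum_{b\in\mathcal N}s_b\sigma_b .
\end{aligned}
$$

By (9), this equals a constant $c$ for locked $\sigma$. If $\sigma$ is not locked, the last term is larger by at least $4dK+4$, while the other terms change by at most $4dK+2$ in total. Thus

$$
\mathcal H'_*(\sigma)\ge\mathcal H(\hat\sigma)+c,\quad\text{with equality exactly when }\sigma\text{ is locked}. \tag{10}
$$

This has two consequences.

First, the partition functions obey $Z'\le2e^{-\beta c}Z$. A configuration $S$ equal to $s$ or $s'$ on $V$ is locked and has $\hat S=S$. Therefore the new Gibbs measure satisfies

$$
\mu'(\sigma=S\text{ away from }z)\ge\tfrac12\mu(S). \tag{11}
$$

This persists as $\beta\to\infty$.

Second, take $V$ to be one of the $V_a\subset Q$. Suppose that $S=s$ on $V$, that $S$ is relaxed in $Q$ for $J$, and that $(z,y)$ is pinned. We claim that $S\notin E_a$ for $J'$.

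By (10), the minimum of the new energy, given $S$ outside $Q$, is $\mathcal H(S)+c$. Any minimizer $\sigma$ is therefore locked and has $\mathcal H(\hat\sigma)=\mathcal H(S)$. So $S\to\hat\sigma$ is a move of range $R$ around $z$. By locking and (9), it creates no weak wall bond in $V$. If $\sigma\in D_a$, then

$$
\hat\sigma_z\hat\sigma_y=s_zs_w\chi=s'_zs'_w\chi=s'_zs'_y ,
$$

so the move removes $(z,y)$ from the wall. This contradicts pinning and proves the claim.

Every configuration equal to $s'$ on $V$ lies in $D_a$. Applying (11) to both replicas gives

$$
\mu(S|_V=s,\text{ relaxed in }Q,\text{ pinned})\;\mu(S'|_V=s')\le4\,\mu'(E_a^c)\,\mu'(D_a).
$$

Now average over the couplings outside $W$, which are unchanged. On $W$, the couplings $J'$ are one fixed assignment. This assignment implies $A_a$, and by (2) its probability is at least $(\min_{|k|\le M}\nu(k))^{|W|}$.

The event in (3), with our fixed choices and with $S$ relaxed in $Q$, thus has probability at most $C[\mathbf 1_{A_a}\mu(D_a)\mu(E_a^c)]$. Average over $a$, using translation invariance. Lemma 1 and (4) then give (3). ∎

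*Finding removable sites.* Let $\Diamond_r(o)$ be the set of sites within $\ell^1$ distance $r$ of $o$. Call $o$ *good* if all bonds inside $\Diamond_4(o)$ are weak.

**Lemma 2.** *Suppose that $o$ is good, $\Diamond_4(o)\subset V$, and $\Diamond_2(o)$ has a single color while $\Diamond_3(o)$ does not. Then some wall bond has a removable end.*

*Proof.* Put $o$ at the origin, call $\Diamond_2$ blue and the other color red, and use $\ell^1$ distances. For any $z$ at distance 2, the set $\Diamond_2\setminus\{z\}$ is connected and so lies in one cluster $\mathcal C$.

Suppose that some red $y$ at distance 3 is off the coordinate axes. It has an off-axis neighbor $z$ at distance 2. Every neighbor of $z$ either lies in $\Diamond_1$ or is an off-axis site at distance 3. In the latter case it has a second neighbor in $\Diamond_2$, so it belongs to $\mathcal C$ if blue and is adjacent to $\mathcal C$ if red. Hence $z$ is removable.

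Otherwise we may take $y=3e_1$ to be red, and set $z=2e_1$. The neighbors of $z$ other than $y$ are blue and lie in $\mathcal C$. The site $y+e_2$ is adjacent to both $y$ and $z+e_2$. Whichever its color, one of these two bonds joins the cluster of $y$ to $\mathcal C$. Again $z$ is removable. ∎

*Proof of Theorem 1.* We first work on $\mathbb Z^d$. Goodness has a finite range of dependence, and a site is bad with probability $O(\epsilon_d)$. We fix $\epsilon_d$ small enough that, by the usual Peierls count, the components of bad sites have exponentially decaying size. Here diagonal neighbors count as connected.

By Borel–Cantelli, each site is surrounded by only finitely many such components. Filling in the outermost ones gives finite islands, no two of which touch. The sites touching an island, diagonals included, are good, and they form a nearest-neighbor connected set [16]. So the sites outside the islands form a connected set $\mathcal I$ of good sites, whose complement has only finite components.

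Call $o$ a *seed* if the couplings inside $\Diamond_2(o)$ equal 1 and those leaving it vanish. Imposing these values cannot make a good site bad. The origin is therefore a seed in $\mathcal I$ with positive probability, and by ergodicity $\mathcal I$ almost surely contains a seed.

Let $\Lambda'$ be the union of $\Lambda$ and the islands that meet or neighbor it. Then $\Lambda'$ is finite and its outer neighbors lie in $\mathcal I$. We can thus choose a cube $V$ of side $\ell$, centered at the origin, for which the following event $G$ has probability at least $1-\eta/2$:

> $V$ contains a set $\Lambda'\supset\Lambda$ and a connected set $\Gamma$ of good sites. The set $\Gamma$ includes a seed and all outer neighbors of $\Lambda'$, and $\Diamond_4(o)\subset V$ for all $o\in\Gamma$.

This event involves only couplings in $V$, so it has the same probability on the periodic lattice.

Suppose that $G$ holds, that both replicas are relaxed in $V$, and that no wall bond has a removable end. Each replica is constant on $\Diamond_2$ of the seed, so this set has one color. By Lemma 2, so does $\Diamond_3$, and hence so does $\Diamond_2(o)$ for each neighbor $o$ of the seed. Continuing along $\Gamma$, we find $S=\pm S'$ on $\Gamma$, with a single sign. Both replicas are relaxed in $\Lambda'$, so replacing $S$ by $\pm S'$ in $\Lambda'$ is a move. In this case the conclusion of the theorem holds for $R\ge\ell$.

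The general case follows by induction on the size of the wall. Let $F_m(R)$ be the event that $G$ holds, $V$ contains at most $m$ weak wall bonds, and the conclusion fails at range $R$. Put $F_{-1}=\emptyset$. Take $r\ge1$ and $R\ge r+\ell$.

On $F_m(R)$, either a replica is not relaxed in $V$, or some wall bond has a removable end. Apply (4), and Theorem 2 to each bond of $V$. Outside an event of probability $C(r^{-1/2}+Tr^d)$, there is then a move $S\to\tilde S$, of range $r+\ell$ around the origin, that strictly reduces the number of weak wall bonds in $V$.

Two moves of range at most $R$ around the origin compose to a move of range $R$. Hence $(\tilde S,S')\in F_{m-1}(R)$. Moreover $\mu(\tilde S)=\mu(S)$, and each $\tilde S$ arises from at most $2^{(2r+2\ell+1)^d}$ configurations $S$. Therefore

$$
\Pr(F_m(R))\le C\big(r^{-1/2}+Tr^d\big)+2^{(2r+2\ell+1)^d}\Pr(F_{m-1}(R)). \tag{12}
$$

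Define

$$
f_m(R)=\inf_{T_0>0}\ \sup_{T\le T_0,\ L>4R}\Pr(F_m(R)).
$$

If $f_{m-1}(R)\to0$ as $R\to\infty$, then (12) gives $\limsup_R f_m(R)\le Cr^{-1/2}$ for every $r$, so $f_m(R)\to0$. Taking $m$ to be the number of bonds in $V$ completes the proof. ∎

We now compare with Ref. [1]. Let $x_{\rm pin}$ be the mean density of wall bonds that have a removable end $z$ and are pinned at range $R=\lfloor L/4\rfloor$, using a fixed cube $V$ centered at $z$. Theorem 2 gives

$$
x_{\rm pin}\le CL^{-1/2}\Big\{1+(L/L_c)^{d+1/2}\Big\},\qquad L_c=T^{-2/(2d+1)} . \tag{13}
$$

The $T=0$ bound thus persists at least up to $L_c$, which is $T^{-2/7}$ in three dimensions. For larger $L$, taking $R\simeq L_c$ bounds the corresponding density by $CT^{1/(2d+1)}$. These are upper bounds only, and do not decide whether $P(q)$ is nontrivial at fixed $T>0$.

At $T=0$, Markov's inequality shows that the replicas are separated by at least $aL^{d_s}$ such bonds with probability at most

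$$
(C/a)\,L^{-(d_s-d+1/2)}. \tag{14}
$$

For space-filling walls this is the analog of $\lambda\ge1/2$, which is consistent with the fits in Refs. [1,5,6]. The bound tends to zero whenever $d_s>d-1/2$. That range includes the value $d_s\simeq2.58$ measured for Gaussian couplings in $d=3$ [17]. Equation (14) says nothing about thinner walls, which could still affect the overlap of all spins.

Single-valley dominance does not by itself determine $P(q)$ within the valley. To see this, replace each bond $(y,w)$ of the cubic lattice by $k$ switches with $g=1$ and a common random sign $\chi$, in parallel with a direct coupling $-k\chi$. Every configuration of the original spins then extends to a ground state, so there is only one valley. Each bond contributes a degeneracy $2^{k(1-\chi S_yS_w)/2}$. The uniform measure on ground states is thus exactly the $\pm J$ model at $\beta J=(k/2)\ln2$. On general lattices, the intra-valley problem contains the finite-temperature one.

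To conclude, for the integer distributions (2), two random ground states differ locally only by finite zero-energy droplets, and their backbone overlap is trivial in the thermodynamic limit. This holds in every dimension $d\ge2$, however many valleys there are. Extending it to the pure $\pm J$ distribution requires a way to install a switch without vacant or stronger bonds, and remains open.
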